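# Data-Driven Persuasion with Many States and Many Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender who does not know the prior observes the distribution of past receivers' actions and maximizes her worst-case payoff over the priors consistent with it. Rosenthal (2025) analyzes this problem with two states or two actions, and asks whether the characterization of reliable experiments extends further. We give one positive and one negative answer. When the receiver responds to the posterior mean, it extends to any number of states and actions: under a mild richness condition, an experiment is reliable for every increasing sender utility if and only if its null space passes an explicit linear test. In general, no algorithmic characterization of saddle points exists. We construct a single finite problem in which it is undecidable, given the action data, whether the sender has a saddle point, and hence whether an experiment is sequentially reliable. The value of every problem can nevertheless be computed to any precision.

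## 1 Introduction

A court can acquit, convict on a lesser charge, or convict on a greater charge. The prosecutor values these verdicts at $0$, $1$ and $3$. Defendants are innocent, negligent or malicious, with culpability $0$, $1/2$ and $1$. The judge convicts on the lesser charge once expected culpability reaches $1/3$, and on the greater charge once it reaches $3/4$. He knows how common each type of defendant is. The prosecutor knows only that past verdicts split $30\%$, $30\%$, $40\%$, and she can commission a study of the frequency of one type.

Which study should she choose? Suppose she learns that $40\%$ of defendants are negligent. Then at least $20\%$ are malicious. She can recommend the greater charge for every malicious defendant and half of the negligent ones, and the lesser charge for the other half together with a quarter of the innocent ones. The judge complies under every remaining prior, and she earns at least the $1.5$ that her predecessors earned.

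Suppose instead she learns that $40\%$ are innocent. This would suffice if the lesser charge did not exist, but here it does not. To earn $1.5$ under the prior $(40\%,40\%,20\%)$, she must leave the judge exactly indifferent about the lesser charge. If a few of the negligent defendants are in fact malicious, they drop out of that pool and the judge acquits the rest. A guiltier population lowers her payoff.

Is there always a test that tells her whether she knows enough? Rosenthal (2025) introduced this model and found such a test for two actions. That paper also treats two states, and leaves open both the many-state many-action problem and whether the test generalizes to it. This paper takes up those questions.

Our first result extends the test to receivers who act on the posterior mean. Each intermediate action adds a family of linear inequalities. The key step is to show that every prior has an optimal signal in which each recommendation becomes less likely as the state moves away from the threshold for that recommendation.

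Our second and main result shows that the general problem has no such test for saddle points. Sufficiently rich receiver preferences can generate any full-dimensional polytope of priors as the identified set. We choose preferences so that defending one message against nature forces the sender to include another, and so on, with successive messages tracing the run of a universal computer. The action data supply the input. The sender has a saddle point if the computation accepts and has none if it rejects.

Our third result shows that the obstruction concerns exact answers only. In every problem, a signal with polynomially many messages is approximately optimal, and the value is computable.

Section 2 sets out the model and Section 3 reviews the literature. Section 4 studies identification, Section 5 the posterior-mean problem, and Section 6 the general problem. Section 7 concludes. Proofs are in the Appendix.

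## 2 Model

We write $\Delta(X)$ for the distributions on $X$, $\delta(x)$ for a point mass, $|x|$ for the sum of the coordinates of a nonnegative vector, $x\circ y$ for the coordinatewise product, and $\mathbf 1$ for the vector of ones.

### 2.1 Actions, states, and signals

There is a finite set $\Omega$ of $n$ states and a finite set $A$ of actions. The receiver has utility $u(a|\omega)$ and the sender has injective utility $v(a)$. An action is *redundant* if a mixture of other actions is at least as good for the receiver in every state. As in Rosenthal (2025), no action is redundant.

A *signal* $\pi$ is a finite family of likelihood vectors $\ell^s\in\mathbb R^\Omega_+$, one per message, with $\sum_s\ell^s=\mathbf 1$. For an unnormalized belief $x\in\mathbb R^\Omega_+$, let $\widehat a(x)$ be the sender's favorite among the receiver's best responses, and let $W(x)\equiv|x|\,v(\widehat a(x))$. Under prior $\mu$, the sender's payoff and her known-prior value are
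$$V(\pi|\mu)\equiv\sum_sW(\mu\circ\ell^s),\qquad \Pi(\mu)\equiv\max_\pi V(\pi|\mu).$$
The function $\Pi$ is the value of a linear program and is continuous. A *generalized signal* indexes its messages by a finite measure space and replaces sums with integrals.

### 2.2 Rationalizing priors

Let $\mathcal N(a)$ be the set of beliefs at which $a$ is a best response. The sender observes an action distribution $\alpha$. By Proposition 1 of Rosenthal (2025), the priors under which some signal generates $\alpha$ are
$$\mathcal P(\alpha)=\sum_a\alpha(a)\,\mathcal N(a).$$
Each of them satisfies $\Pi(\mu)\ge\alpha\cdot v$.

### 2.3 The sender's problem

The *guarantee* of $\pi$ on a set $P$ of priors is $\inf_{\mu\in P}V(\pi|\mu)$. The sender's *value* and her *benchmark* are
$$G(\alpha)\equiv\sup_\pi\inf_{\mu\in\mathcal P(\alpha)}V(\pi|\mu)\qquad\text{and}\qquad\underline\Pi(\alpha)\equiv\min_{\mu\in\mathcal P(\alpha)}\Pi(\mu).$$
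A *saddle point* on a compact set $P$ is a signal $\pi^*$ and a prior $\mu^*\in P$ with $V(\pi^*|\mu)\ge V(\pi^*|\mu^*)=\Pi(\mu^*)$ for all $\mu\in P$. One exists if and only if some signal guarantees $\min_P\Pi$.

**Lemma 1.** *On any nonempty set of priors, some generalized signal has the largest guarantee. This holds even if $v$ is not injective or some actions are redundant.*

### 2.4 Experiments

An *experiment* is a column-stochastic matrix $M$ with null space $\mathcal D$. It reveals $\beta=M\mu$, which confines the prior to $\mathcal Q(\beta)\equiv\{\mu:M\mu=\beta\}$. Data $(\alpha,\beta)$ are *consistent* if $\mathcal P(\alpha)\cap\mathcal Q(\beta)$ is nonempty.

The experiment is *sequentially reliable at $\alpha$* if there is a saddle point on $\mathcal P(\alpha)\cap\mathcal Q(\beta)$ for every consistent $\beta$. It is *reliable* if this holds at every $\alpha$.

## 3 Literature review

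**Robust persuasion.** The closest work is Rosenthal (2025), from which we take the model and both notions of reliability. That paper finds saddle points with two states and monotone payoffs (its Theorem 2), and characterizes reliable and sequentially reliable experiments with two actions (its Theorems 4–6). Our Theorem 1 contains its saddle-point existence result for two states and its reliability criterion for two actions. The necessity proof builds on its comparison of frequency and incentive effects.

Other maxmin models make the sender uncertain about the receiver's prior (Kosterina 2022) or about his other information (Hu and Weng 2021; Dworczak and Pavan 2022). Zu, Iyer and Xu (2021) and Li and Lin (2024, 2026) study senders who learn a prior over time.

**Posterior-mean persuasion.** With a known prior, this problem is well understood (Gentzkow and Kamenica 2016; Dworczak and Martini 2019; Arieli, Babichenko, Smorodinsky and Yamashita 2023). That literature identifies the optimal distribution of posterior means. We must also choose among the signals that implement it, since they behave differently when the prior changes. Our choice adapts the Green-function construction behind Skorokhod embeddings by additive functionals (Bertoin and Le Jan 1992; Cox, Hobson and Obłój 2011).

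**Computation.** Known-prior persuasion is a linear program (Kamenica and Gentzkow 2011), and it can be #P-hard for succinctly described priors (Dughmi and Xu 2016). We know of no earlier undecidability result for persuasion with an unknown prior. Our reduction is related in spirit to those of Monniaux (2019, 2026) for polyhedral program invariants, where a finite convex object certifies a run of a counter machine. The sampling argument for Theorem 3 is of the kind used by Lipton and Young (1994) for zero-sum games.

## 4 Identification

Identified sets are built from the receiver's own best-response regions, so one might expect them to be special. They are not.

An *auxiliary problem* $(\Omega_0,A_0,u_0,v_0)$ has injective $v_0$ but may have redundant actions. We write $V_0$ and $\Pi_0$ for its payoff and known-prior value.

**Proposition 1.** *Fix an auxiliary problem and polytopes $P_1,\dots,P_m\subset\Delta(\Omega_0)$ whose intersection has nonempty interior. There is a problem as in Section 2, with distinguished actions $\bar a_1,\dots,\bar a_m$ and a constant $\gamma$, that has the following property. If $\alpha$ is supported on these actions and $P\equiv\sum_r\alpha(\bar a_r)P_r$, then*
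$$G(\alpha)=\tfrac12\Big(\gamma+\sup_\pi\inf_{\mu\in P}V_0(\pi|\mu)\Big),\qquad\underline\Pi(\alpha)=\tfrac12\Big(\gamma+\min_P\Pi_0\Big),$$
*and there is a saddle point on $\mathcal P(\alpha)$ if and only if the auxiliary problem has one on $P$. The same holds for generalized signals. Rational inputs yield rational payoffs.*

With $m=1$, data-driven persuasion therefore includes maxmin persuasion against any full-dimensional polytope of priors. With $m>1$, one decision problem generates a family of polytopes indexed by the data.

## 5 The posterior-mean problem

Let the states be real numbers $\omega_1<\dots<\omega_n$ and let $A=\{0,\dots,k\}$. Fix thresholds $\omega_1<t_1<\dots<t_k<\omega_n$ and set $u(a|\omega)\equiv\sum_{1\le b\le a}(\omega-t_b)$. Let $v$ be strictly increasing. The receiver then takes the highest action whose threshold his posterior mean reaches. Let $h$ be the first index with $\omega_h\ge t_k$.

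**Definition 1.** A vector $d\in\mathbb R^n$ is *positive* if
$$\sum_{l\ge i}d_l\ge0\qquad\text{for all }i\le h,\tag{F}$$
$$\sum_{l\ge i}(\omega_l-t_k)d_l\ge0\qquad\text{for all }i\le h,\tag{T}$$
$$\sum_{l:\ \omega_l\text{ weakly between }t_a\text{ and }\omega_j}(\omega_l-t_a)d_l\ge0\qquad\text{for all }1\le a<k\text{ and }j<h.\tag{I}$$
An experiment is *ordered* if, for every $d\in\mathcal D$, either $d$ or $-d$ is positive.

Conditions (F) and (T) are Rosenthal's frequency and incentive compatibility criteria for the top action. Condition (I) is new. It says that, on each side of each intermediate threshold, moving the prior in direction $d$ strengthens the case for the corresponding action.

**Lemma 2.** *For every increasing $v$ and every prior $\mu$, there is a signal $\pi$ such that $V(\pi|\mu+d)\ge V(\pi|\mu)=\Pi(\mu)$ whenever $d$ is positive and $\mu+d$ is a prior.*

For necessity we use a richness condition.

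**Assumption 1.** *Either $k=1$ or some state lies strictly between $t_{k-1}$ and $t_k$.*

**Theorem 1.** *In the posterior-mean problem, each statement below implies the next. Under Assumption 1, all three are equivalent.*

1. *The experiment is ordered.*
2. *The experiment is reliable for every increasing $v$.*
3. *For every increasing $v$ and all consistent $(\alpha,\beta)$, some signal guarantees $\alpha\cdot v$ on $\mathcal P(\alpha)\cap\mathcal Q(\beta)$.*

The proof identifies the adversarial prior. It minimizes the sum of the left-hand sides in Definition 1, and so it does not depend on $v$. With two actions, (I) is vacuous and we recover Rosenthal's criterion. With two states, every experiment is ordered.

Call an experiment *simple* if it reveals exactly the probabilities of the cells of a partition of $\Omega$.

**Corollary 1.** *Under Assumption 1, a simple experiment is reliable for every increasing $v$ if and only if either (i) it separates every state below $t_k$, or (ii) it pools one state $i<h$ satisfying $\omega_i\le t_1$ with one state $j\ge h$ and separates all others.*

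With two actions, the sender can afford to confuse any one low state with a high state. Intermediate actions push that low state down to the lowest threshold or below. Our prosecutor can confuse malice with innocence, but not with negligence.

## 6 The general problem

### 6.1 Saddle points

**Theorem 2.** *There is a problem as in Section 2, with rational payoffs, for which no algorithm decides, given a rational action distribution $\alpha$,*

1. *whether the sender has a saddle point on $\mathcal P(\alpha)$; or*
2. *whether $G(\alpha)=\underline\Pi(\alpha)$.*

*Both conclusions also hold if generalized signals are allowed.*

The states, actions and preferences are fixed, and only the data vary. The second question asks whether ignorance of the prior costs the sender anything in the worst case.

We outline the construction here. Each state has two components, and the second encodes a challenge by nature. A family of audit priors forces the sender's messages to depend only on the first. A message's likelihood ratios can then store the counters of a machine.

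Each challenge penalizes the messages in one half-space and rewards the messages in another. The first half-space describes a configuration of the machine and the second describes its successor. A sender who is to avoid a loss, and who uses a message in the first, must also use one in the second. The data start this chain at the input.

If the machine accepts, the run itself is a signal in which rewards cover all penalties. If it rejects, nature follows the chain to a penalty with no reward attached.

**Corollary 2.** *In the problem of Theorem 2, no algorithm decides whether the uninformative experiment is sequentially reliable at $\alpha$. Moreover, no computable function of $\alpha$ bounds the number of messages needed for a saddle point when one exists.*

In particular, no finite combination of polynomial inequalities with rational coefficients characterizes sequential reliability in this problem. Rosenthal shows that direct signals can be insufficient. By Corollary 2, allowing more messages, up to any computable bound, does not restore a revelation principle.

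### 6.2 Approximately optimal signals

**Theorem 3.** *Normalize $v$ to take values in $[0,1]$. In every problem, and for every $\alpha$ and $m\ge1$, some signal with $m+1$ messages has a guarantee within*
$$8\sqrt{n^3\ln(m|A|^2)/m}$$
*of the best guarantee of any generalized signal. Hence that best guarantee equals $G(\alpha)$. For rational payoffs and data, $G(\alpha)$ can be computed to any precision.*

The sender can thus always approximate her value, although she cannot always determine whether it equals her benchmark.

## 7 Conclusions

The order criterion for two actions extends to the posterior-mean problem with any number of actions. For arbitrary preferences, saddle points and sequential reliability have no algorithmic characterization, while the value remains computable.

Three questions remain open. First, Theorem 2 concerns given data, and we do not know whether reliability at all data simultaneously is decidable. Second, our undecidable problem is large and relies on exact ties, and we do not know how few states suffice. Third, Theorem 1 treats all increasing utilities at once, and a particular utility may admit more reliable experiments.

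## A Appendix

Throughout, we discard messages whose likelihood vector is zero.

### A.1 Proof of Lemma 1

Since $W$ is homogeneous, we may rescale each message so that $\ell\in\Delta(\Omega)$. A generalized signal is then a Borel measure $\tau$ on $\Delta(\Omega)$ with $\int\ell\,d\tau=\mathbf 1$. Such measures have mass $n$ and form a weakly compact set.

Ties favor the sender, so $W$ is upper semicontinuous. Hence $V(\cdot|\mu)$ is upper semicontinuous, and so is its infimum over $\mu$. The infimum therefore has a maximizer. ∎

### A.2 Proof of Proposition 1

Rescale so that all values of $u_0$ lie in $[-1,1]$. Put $\gamma\equiv\min v_0-1$ and $P^\circ\equiv\bigcap_rP_r$.

**States.** Let $\Omega\equiv\Omega_0\cup\{b_1,\dots,b_m\}\cup\{f_a:a\in A_0\}$. Write $x_0$ for the restriction of $x$ to $\Omega_0$, and let $x_B\equiv\sum_rx_{b_r}$. The set
$$\{x\in\Delta(\Omega):x_{b_r}\ge0.45,\ |x_0|\ge1/2,\ x_0/|x_0|\in P^\circ\}$$
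has nonempty interior. Choose a full-dimensional rational simplex in it, and let $K_r$ be the convex hull of that simplex and $\frac12\delta(b_r)+\frac12P_r$.

Since $P^\circ\subset P_r$, every $x\in K_r$ satisfies
$$x_{b_r}\ge0.45,\qquad x_0=\tfrac12\mu^r+t\mu^\circ\quad\text{for some }\mu^r\in P_r,\ \mu^\circ\in P^\circ,\ t\ge0.\tag{1}$$
Write $K_r=\{x\in\Delta(\Omega):g(x)\le0\text{ for all }g\in F_r\}$, where $F_r$ is a finite set of nonzero linear forms with values in $[-1/2,1/2]$ on $\Delta(\Omega)$.

**Actions.** The receiver's payoffs at belief $x$ are as follows.

| Action | Payoff |
|---|---|
| $a\in A_0$ | $u_0(a)\cdot x_0+x_{f_a}$ |
| a copy $a'$ of each $a\in A_0$ | $u_0(a)\cdot x_0+x_B$ |
| $z$ | $20x_B-20\lvert x_0\rvert$ |
| $\bar a_r$ | $10x_{b_r}-2\lvert x_0\rvert$ |
| $(r,g)$ for $g\in F_r$ | $10x_{b_r}-2\lvert x_0\rvert+g(x)$ |

Let $v=v_0$ on $A_0$ and $v(z)=\gamma$. Give the other actions distinct values below $\gamma$. Four facts follow.

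(a) On $K_r$, action $\bar a_r$ earns at least $3.4$, while every action other than $\bar a_r$ and the $(r,g)$ earns at most $1$. Hence $\mathcal N(\bar a_r)=K_r$, and $\bar a_r$ is uniquely optimal in the interior of $K_r$.

(b) Action $a\in A_0$ is uniquely optimal at $\delta(f_a)$, and $z$ is uniquely optimal at each $\delta(b_r)$.

(c) At beliefs supported on $\Omega_0$, the best responses are the auxiliary best responses and their copies. Hence $W=W_0$ there, where $W_0$ is the auxiliary analogue of $W$.

(d) If $x$ has no mass on the $f_a$ and $x_B>0$, then each $a\in A_0$ is strictly worse than $a'$. Hence $W(x)\le\gamma|x|\le W_0(x_0)+\gamma x_B$.

Delete redundant actions one at a time. This changes neither the receiver's maximal payoff nor any surviving set $\mathcal N(a)$. By (a) and (b), it spares $A_0$, $z$ and the $\bar a_r$. So (a)–(d) persist and the assumptions of Section 2 hold.

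**From auxiliary signals to signals.** Given $\pi_0$, let $\pi$ use $\pi_0$ on $\Omega_0$ and reveal every other state. Let $\mu\in\mathcal P(\alpha)=\sum_r\alpha(\bar a_r)K_r$.

The set $P$ is convex and contains $P^\circ$. So (1) gives $\mu(\Omega_0)\ge1/2$ and $\mu(\cdot|\Omega_0)\in P$. Revealed states are worth at least $\gamma$, and $V_0>\gamma$. Therefore
$$V(\pi|\mu)\ge\tfrac12\big(\gamma+V_0(\pi_0|\mu(\cdot|\Omega_0))\big).$$

**From signals to auxiliary signals.** Given $\pi$, let $\pi_0$ restrict its likelihood vectors to $\Omega_0$. For $\mu_0\in P$, the prior $\mu\equiv\frac12\sum_r\alpha(\bar a_r)\delta(b_r)+\frac12\mu_0$ lies in $\mathcal P(\alpha)$. Facts (c) and (d) give
$$V(\pi|\mu)\le\tfrac12\big(\gamma+V_0(\pi_0|\mu_0)\big).$$

These two inequalities yield both formulas and the equivalence of saddle points. They apply equally to generalized signals. ∎

### A.3 Section 5

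**Lemma 3.** *Let $\mu$ have full support. Let $q_1,\dots,q_r>0$ sum to one, and let $\omega_1<m_1<\dots<m_r<\omega_n$ satisfy $\sum_sq_sm_s=\sum_l\mu_l\omega_l$. Suppose that*
$$U(x)\equiv\sum_l\mu_l(x-\omega_l)_+-\sum_sq_s(x-m_s)_+$$
*is strictly positive on $(\omega_1,\omega_n)$. Then there are functions $y^1,\dots,y^r:[\omega_1,\omega_n]\to[0,1]$, summing to one, such that:*

*(a) $\sum_l\mu_ly^s(\omega_l)=q_s$ and $\sum_l\mu_ly^s(\omega_l)\omega_l=q_sm_s$;*

*(b) $y^s$ is nondecreasing up to $m_s$, nonincreasing after $m_s$, and constant on each of $[\omega_1,m_1]$ and $[m_r,\omega_n]$;*

*(c) $\sum_{s'\ge s}y^{s'}$ is nondecreasing for every $s$.*

*Proof.* For $1<l<n$, put $\kappa_l\equiv\mu_l/U(\omega_l)$. Call a continuous piecewise linear function $f$ on $[\omega_1,\omega_n]$ *free* if its slope jumps by $\kappa_lf(\omega_l)$ at each interior state and nowhere else.

Let $\psi$ be free with value $0$ and slope $1$ at $\omega_1$. Let $\varphi$ be free with value $0$ and slope $-1$ at $\omega_n$. Then $\psi$ is increasing, $\varphi$ is decreasing, and $w\equiv\psi'\varphi-\psi\varphi'$ is a positive constant. Define
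$$U_s(x)\equiv\frac{q_s}{w}\,\psi(\min\{x,m_s\})\,\varphi(\max\{x,m_s\}).$$
This function vanishes at both endpoints. Its slope jumps as a free function's does, with an additional jump of $-q_s$ at $m_s$.

It follows that $U-\sum_sU_s$ is free and vanishes at $\omega_1$, so it is a multiple of $\psi$. It also vanishes at $\omega_n$, so it is zero.

Put $y^s\equiv U_s/U$, extended continuously to the endpoints. With the increasing function $\rho\equiv\psi/\varphi$ and the constants $c_s\equiv q_s\varphi(m_s)$,
$$y^s(x)=\frac{c_s\min\{\rho(x),\rho(m_s)\}}{\sum_{s'}c_{s'}\min\{\rho(x),\rho(m_{s'})\}}.$$
For $x\ge m_s$, the numerator is constant and the denominator is nondecreasing. For $x\le m_s$, after dividing both by $\rho(x)$, the numerator is constant and the denominator is nonincreasing. The formula is constant for $x\le m_1$ and for $x\ge m_r$. This gives (b). The ratio $y^{s'}/y^s$ is nondecreasing when $s'>s$, which gives (c).

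Finally, extend $U_s$ by zero to the real line. Its slope jumps by $\mu_ly^s(\omega_l)$ at every state and by $-q_s$ at $m_s$. At the endpoints this uses the fact that $y^s$ is locally constant there. The slope jumps of a compactly supported piecewise linear function have zero sum and zero first moment, which gives (a). ∎

*Proof of Lemma 2.* Call a signal $(y^0,\dots,y^k)$, indexed by actions, *regular* if:

- each tail $\sum_{b\ge a}y^b_l$ is nondecreasing in $l$ and constant for $l\ge h$; and
- for $1\le a<k$, $y^a_l$ is nondecreasing over the states below $t_a$ and nonincreasing over the states above $t_a$.

Call it *obedient* at $\mu$ if $\sum_ly^a_l(\omega_l-t_a)\mu_l\ge0$ for all $a\ge1$. Obedience implies $V\ge\sum_av(a)\,y^a\cdot\mu$.

*Existence.* We claim that every $\mu$ has a regular obedient signal with $\sum_av(a)\,y^a\cdot\mu=\Pi(\mu)$. These conditions are closed, so we may assume that $\mu$ has full support.

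Take an optimal signal and pool messages by the action they induce. Let the induced actions be $a_1<\dots<a_r$, with probabilities $q_s$ and posterior means $m_s$. If $r=1$, the uninformative signal works.

Otherwise $m_s=t_{a_s}$ for every $s\ge2$. If not, moving a small proportional share of message $a_1$ into message $a_s$ would raise the sender's payoff.

Let $\bar m$ be the prior mean, and put $m^\varepsilon_s\equiv(1-\varepsilon)m_s+\varepsilon\bar m$. For $x\in(\omega_1,\omega_n)$, Jensen's inequality gives
$$\sum_sq_s(x-m_s^\varepsilon)_+\le(1-\varepsilon)\sum_l\mu_l(x-\omega_l)_++\varepsilon(x-\bar m)_+<\sum_l\mu_l(x-\omega_l)_+.$$
So Lemma 3 applies to the means $m^\varepsilon_s$. Assign its $s$th function to action $a_s$, and assign zero to unused actions.

For small $\varepsilon$, this signal is regular. Indeed, $m^\varepsilon_r<t_k$; $m^\varepsilon_s\to t_{a_s}$ for $s\ge2$; and the first function is nonincreasing everywhere and constant up to $m_1$, where $m_1\ge t_{a_1}$ if $a_1\ge1$. A subsequential limit as $\varepsilon\to0$ is regular and has probabilities $q_s$ and means $m_s$. This proves the claim.

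*Monotonicity.* Let $d$ be positive and let $\mu+d$ be a prior. The vector $y^k$ is a nonnegative combination of indicators of the sets $\{l\ge i\}$ with $i\le h$. So (T) preserves obedience for action $k$.

For $1\le a<k$, ignore any state equal to $t_a$, since it does not affect obedience. Then $y^a$ is a nonnegative combination of indicators of the sets in (I) and of the set $\{l:\omega_l>t_a\}$. The last set has the form $\{l\ge i\}$ with $i\le h$, and
$$\sum_{l\ge i}(\omega_l-t_a)d_l=\sum_{l\ge i}(\omega_l-t_k)d_l+(t_k-t_a)\sum_{l\ge i}d_l\ge0.$$
So the signal is obedient at $\mu+d$.

Finally, $\sum_av(a)y^a_l$ is nondecreasing in $l$ and constant for $l\ge h$. Condition (F) and $\sum_ld_l=0$ then give $\sum_av(a)\,y^a\cdot d\ge0$. ∎

*Proof of Theorem 1.*

**1 implies 2.** Let $\Lambda(d)$ be the sum of all left-hand sides in Definition 1. If $d\in\mathcal D$ and $\Lambda(d)\ge0$, then $d$ is positive. Indeed, if $-d$ is positive, every one of those left-hand sides vanishes.

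Let $\mu^*$ minimize $\Lambda$ on $\mathcal P(\alpha)\cap\mathcal Q(\beta)$. Then $\mu-\mu^*$ is positive for every $\mu$ in that set, and Lemma 2 supplies a saddle point.

**2 implies 3.** A saddle point guarantees $\Pi(\mu^*)\ge\alpha\cdot v$.

**3 implies 1, under Assumption 1.** The receiver behaves identically for every increasing $v$. By approximation and Lemma 1, statement 3 therefore extends to nondecreasing $v$ if generalized signals are allowed. We apply it in two cases, with $z,z'\in(0,1)$.

*Case A.* Fix $i<h$. Let $y^k$ equal $0$ below $i$, $z$ at $i$, and $1$ above $i$. Let $y^0\equiv\mathbf 1-y^k$. Put
$$\lambda(\omega)\equiv\frac{(\omega-\omega_i)_+}{t_k-\omega_i},$$
and let $v$ equal $1$ at $k$ and $0$ elsewhere.

*Case B.* Fix $1\le a<k$ and states with $\omega_i<t_a<\omega_j<t_k$. Let $y^a$ equal $z$ at $i$, $1$ strictly between $i$ and $j$, $z'$ at $j$, and $0$ elsewhere. Let $y^k$ equal $0$ below $j$, $1-z'$ at $j$, and $1$ above $j$. Let $y^0\equiv\mathbf 1-y^a-y^k$. Put
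$$\lambda(\omega)\equiv\frac{(\omega-\omega_i)_+}{t_a-\omega_i}+(\omega-\omega_j)_+,$$
and let $v$ equal $0$ below $a$, $1$ on $\{a,\dots,k-1\}$, and $\lambda(t_k)>1$ at $k$.

In each case, choose a full-support prior $\mu$ under which each message $b\ge1$ has mean $t_b$ and message $0$ has mean below $t_1$. This is possible because each message $b\ge1$ contains states on both sides of $t_b$, and because $\mu_1$ can be made large when $i>1$. Let $\alpha(b)\equiv y^b\cdot\mu$. Let $\pi$ be a generalized signal that guarantees $\alpha\cdot v$ on $\mathcal P(\alpha)\cap\mathcal Q(M\mu)$.

*Step 1: the form of $\pi$.* The convex function $\lambda$ bounds the sender's payoff as a function of the posterior mean, and $\sum_l\mu_l\lambda(\omega_l)=\alpha\cdot v$. So Jensen's inequality must be tight for $\pi$ at $\mu$. Almost every message therefore has a mean at which $\lambda$ equals the sender's payoff, and a support on whose convex hull $\lambda$ is affine.

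Consequently, almost every message is supported within the support of some $y^b$, and has mean $t_b$ if $b\ge1$. Call such a message *type $b$*. The support restrictions and mean conditions determine the total likelihood of the type-$b$ messages, which must be $y^b$.

*Step 2: feasible perturbations.* Put $L_i(d)\equiv\sum_l(\omega_l-\omega_i)_+d_l$. Let $d\in\mathcal D$ satisfy $L_i(d)\ge0$, and also $L_j(d)\ge0$ in Case B. We claim that $\mu+\varepsilon d\in\mathcal P(\alpha)$ for small $\varepsilon>0$.

Split $\mu+\varepsilon d$ into quantile groups with the masses $\alpha(b)$. The cuts remain at $i$ and, in Case B, at $j$. The first moment of the mass above the cut at $i$ changes by $\varepsilon L_i(d)$, and likewise for $j$. So the top group has mean at least $t_k$, while the bottom group still has mean below $t_1$. This settles Case A.

In Case B, exchange equal masses of proportional shares between the upper two groups until the top mean is exactly $t_k$. The middle mean is then at least $t_a$ and within $O(\varepsilon)$ of it. The claim follows.

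*Step 3: the resulting inequalities.* Take $d$ as in Step 2. Passing to $\mu+\varepsilon d$ leaves supports unchanged, so no message induces a more valuable action.

A message $\ell$ of type $b\ge1$ falls below its threshold exactly when $\sum_l\ell_l(\omega_l-t_b)d_l<0$. This condition does not depend on $\varepsilon$. If it held on a non-null set, the sender would lose an amount bounded away from zero, while changes in message probabilities contribute only $O(\varepsilon)$. So it holds only on a null set. Integrating, and then comparing the terms of order $\varepsilon$, gives
$$\sum_ly^b_l(\omega_l-t_b)d_l\ge0\ \text{ for each message }b\ge1,\qquad\sum_bv(b)\,y^b\cdot d\ge0.\tag{2}$$

*Step 4: conclusion.* Fix $d\in\mathcal D$. In Case A, one of $\pm d$ satisfies $L_i\ge0$. By (2), the point
$$\Big(y^k\cdot d,\ \sum_ly^k_l(\omega_l-t_k)d_l\Big)$$
lies in the closed first or third quadrant. As $z$ ranges over $[0,1]$ and $i$ over $h-1,\dots,1$, these points trace a polygonal path whose vertices are the pairs of sums in (F) and (T).

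Segment $i$ has direction $d_i(1,\omega_i-t_k)$. Its two coordinates have opposite signs unless $d_i=0$. A segment that touches the origin and stays in the two quadrants must therefore be degenerate. So the path either stays at the origin or avoids it, and in both cases it lies in one quadrant. After changing the sign of $d$ if necessary, (F) and (T) hold.

These conditions imply $L_i(d)\ge0$ for all $i<h$. Case B and (2) then give, by continuity for all $z,z'\in[0,1]$,
$$z(\omega_i-t_a)d_i+\sum_{i<l<j}(\omega_l-t_a)d_l+z'(\omega_j-t_a)d_j\ge0.$$
Take $(z,z')=(1,0)$ with $j$ the first state above $t_a$, which lies below $t_k$ by Assumption 1. This gives (I) below $t_a$. Taking $(z,z')=(0,1)$ with $i$ the last state below $t_a$ gives (I) above $t_a$. ∎

*Proof of Corollary 1.* Conditions (F) and (T) are the two-action order criterion for threshold $t_k$. By Theorems 4 and 5 of Rosenthal (2025), a simple experiment satisfies it exactly when it separates all states below $t_k$, or pools one $i<h$ with one $j\ge h$ and separates the rest. With two states, every simple experiment has one of these forms.

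In the first case, all sums in (I) vanish. In the second, $\mathcal D$ is spanned by $\delta(\omega_j)-\delta(\omega_i)$, whose negative is not positive. This vector satisfies (I) exactly when $\omega_i\le t_1$. ∎

### A.4 Proof of Theorem 2

Notation in this subsection is independent of Section 5.

**The machine.** We use two classical results. Let $\phi_x$ be the $x$th partial computable function. No decidable set contains $\{x:\phi_x(x)=0\}$ and is disjoint from $\{x:\phi_x(x)=1\}$ (Kleene 1952). Every partial computable function is computed by a counter machine (Minsky 1967).

Represent each control state of such a machine by an additional counter. We obtain a fixed machine with configurations $c\in\mathbb N^N$ and a finite set $E$ of rules, as follows.

- Rule $e$ has a *guard* requiring $c_l=0$ for $l\in Z_e$ and $c_l\ge1$ for $l\in Y_e$, where $Y_e\ne\emptyset$. The guards are mutually exclusive.
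- One rule, $\mathrm{rej}$, rejects.
- Every other rule adds a vector $\sigma^e\in\{-1,0,1\}^N$ to $c$, and decrements only counters in $Y_e$.
- The machine accepts when no guard holds.

From each input $x$ we can compute a starting configuration $c^0$. The run $c^0,c^1,\dots$ accepts if $\phi_x(x)=0$ and rejects if $\phi_x(x)=1$.

**Encoding configurations.** Let $I\equiv\{0\}\cup\{l^+,l^-:l\le N\}$ and $p\equiv|I|=2N+1$. For $w,y\in\mathbb R^I$, put
$$H(w,y)\equiv w_0y_0-\sum_{i\ne0}w_iy_i.$$
Encode $c$ by the vector $y(c)$ with $y_0=1$ and $y_{l^\pm}=p^{\pm c_l}$. Let $T_e$ fix $w_0$ and multiply $w_{l^\pm}$ by $p^{\mp\sigma^e_l}$. Then
$$H(T_ew,y(c+\sigma^e))=H(w,y(c)).\tag{3}$$

For each rule $e$, let $J_e\equiv\{e\}\times I$. For $i\neq0$, let $w^{(e,i)}$ be the $i$th unit vector. Let $w^{(e,0)}$ equal $1$ at $0$, $1/p$ at $l^+$ for $l\in Z_e$, $1$ at $l^-$ for $l\in Y_e$, and $0$ elsewhere. Then
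$$c\text{ violates the guard of }e\ \Longrightarrow\ H(w^j,y(c))\le0\text{ for all }j\in J_e.\tag{4}$$

We also need a starting block $J_{\rm st}\equiv\{\mathrm{st}\}\times(I\cup\{*\})$. Let $w^{(\mathrm{st},i)}$ be the $i$th unit vector for $i\in I$, let $w^{(\mathrm{st},*)}\equiv0$, and let $T_{\rm st}$ be the identity.

**The auxiliary problem.** Let $J\equiv\{\mathrm{aud},\mathrm{idle}\}\cup J_{\rm st}\cup\bigcup_{e\in E}J_e$ and $\Omega_0\equiv I\times J$. For $x\in\mathbb R_+^{\Omega_0}$, write $x^j\equiv(x_{ij})_{i\in I}$. With $K\equiv2p(p^2+1)$, define the linear forms
$$\begin{aligned}
h_e(x)&\equiv\sum_{j\in J_e}H(w^j,x^j)-K\sum_{j\notin J_e}|x^j|&&(e\in E),\\
h_{\rm st}(x)&\equiv|x^{(\mathrm{st},*)}|-K\sum_{j\notin J_{\rm st}}|x^j|,\\
r_e(x)&\equiv\sum_{j\in J_e}H(T_ew^j,x^j)-2\sum_{j\notin J_e}|x^j|&&(e\in E\cup\{\mathrm{st}\},\ e\ne\mathrm{rej}),\\
f_i(x)&\equiv x_{i,\mathrm{aud}}-\sum_{j\ne\mathrm{aud}}x_{ij}&&(i\in I).
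\end{aligned}$$
All coefficients of the $h$-forms are at most $1$. All coefficients of the $r$-forms lie in $[-p,1]$.

An action selects at most one $h$-form, at most one $r$-form and at most one $f$-form. The receiver's payoff is the sum of the selected forms. The sender's values are distinct rationals:

- below $-12p-4$ if an $f$-form is selected;
- in $(4p,4p+1)$ if an $r$-form but no $f$-form is selected;
- in $(-1,0)$ if only an $h$-form is selected;
- $0$ if nothing is selected.

The receiver's three choices are separate, and ties favor the sender. So a message is *flagged* if some $f_i>0$. Otherwise it is *rewarded* if some $r_e\ge0$. Otherwise it is *penalized* if some $h_e>0$. Otherwise it is worth $0$. These four cases give the four kinds of value above, in order.

**Priors and data.** Let $\nu^j$ be uniform on $I\times\{j\}$. Let $\mathcal G$ consist of the priors
$$\nu^j\ \ \Big(j\in\bigcup_{e\in E}J_e\Big),\qquad\tfrac12(\nu^{\rm aud}+\nu^j)\ \ (j\ne\mathrm{aud}),\qquad\frac{p\,\nu^{\rm idle}+\delta(\omega)}{p+1}\ \ (\omega\in\Omega_0).$$
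For $r\in I\cup\{*\}$, let $P_r\equiv\mathrm{conv}(\mathcal G\cup\{\nu^{(\mathrm{st},r)}\})$. The third family spans a full-dimensional simplex, so Proposition 1 applies. None of these objects depends on the input.

Along the run, define strictly positive weights $w^t$ by
$$w^t_0\equiv p-2^{-t-1},\qquad w^t_{l^\pm}\equiv p^{\mp c^t_l}.$$
Note that $H(w^0,y(c^0))=1/2$. The data are
$$\alpha_i\equiv\kappa w^0_i\quad(i\in I),\qquad\alpha_*\equiv\frac{\kappa}{4p^2|y(c^0)|},$$
where $\kappa$ makes them sum to one. They are rational and computable from the input.

Put $P\equiv\sum_r\alpha_rP_r$ and $\nu^\alpha\equiv\sum_r\alpha_r\nu^{(\mathrm{st},r)}$. Then $P$ contains $\nu^\alpha$ and $\mathrm{conv}\,\mathcal G$.

Call a message *plain* if $\ell_{ij}=y_i$ for some $y\in\mathbb R^I_+$, and denote it by $y$. Call the elements of $\mathcal G$ and the priors $\nu^{(\mathrm{st},r)}$ *generators*. Checking each generator shows that, for all $\mu\in P$ and all plain $y$,
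$$f_i(\mu\circ y)\le0,\qquad\frac{|y|}{2p}\le|\mu\circ y|\le|y|.\tag{5}$$
In particular, plain messages are never flagged.

Now fix $e\in E\cup\{\mathrm{st}\}$, and let $\mu$ be a generator other than the $\nu^j$ with $j\in J_e$. Then $\mu\ge\frac12\nu^j$ for some $j\notin J_e$, so
$$h_e(\mu\circ y)\le|y|-\frac{K|y|}{2p}=-p^2|y|.\tag{6}$$

**Step 1: the audit.** *At each prior $\frac12(\nu^{\rm aud}+\nu^j)$, every generalized signal has $V_0\le0$. If $V_0\ge0$ at all of these priors, then almost every message is plain.*

Fix $j$. For each message, put $a\equiv\sum_i\ell_{i,\mathrm{aud}}$ and $b\equiv\sum_i\ell_{ij}$. Its probability is $(a+b)/2p$.

An unflagged message has $\ell_{i,\mathrm{aud}}\le\ell_{ij}$ for all $i$, so $b\ge a$. A rewarded message has $b\ge2a$. Since $\int(b-a)=0$,
$$\int_{\rm rewarded}(a+b)\le3\int_{\rm rewarded}(b-a)\le3\int_{\rm flagged}(a-b)\le3\int_{\rm flagged}(a+b).$$
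Hence $V_0\le\big(3(4p+1)-12p-4\big)\Pr(\text{flagged})=-\Pr(\text{flagged})$.

If $V_0\ge0$, then $\ell_{i,\mathrm{aud}}\le\ell_{ij}$ almost everywhere. Both sides integrate to one, so they are equal almost everywhere.

**Step 2: the starting message.** Put $y^t\equiv2^{-t-1}y(c^t)/|y(c^t)|$. *Let $\mu\in P$, and suppose that $h_{\rm st}(\mu\circ y)>0$ for some plain $y$. Then every plain signal containing $y^0$ has $V_0\ge0$ at $\mu$.*

Write $\mu=\sum_r\alpha_r\big((1-s_r)\nu^{(\mathrm{st},r)}+s_r\mu^r\big)$ with $\mu^r\in\mathrm{conv}\,\mathcal G$, and put $s\equiv\sum_r\alpha_rs_r$. By (6),
$$0<h_{\rm st}(\mu\circ y)\le(\alpha_*/p-p^2s)|y|,$$
so $s<\alpha_*$. Since $\|\mu-\nu^\alpha\|_1\le2s$,
$$r_{\rm st}(\mu\circ y(c^0))\ge r_{\rm st}(\nu^\alpha\circ y(c^0))-2ps|y(c^0)|\ge\frac\kappa{2p}-2p\alpha_*|y(c^0)|=0.$$
Thus $y^0$ is rewarded. By (5), it contributes at least $4p\cdot\frac1{4p}=1$. All penalties together cost at most $1$.

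**Step 3: the benchmark.** *For every input, $\min_P\Pi_0=0$.*

Step 1 gives $\min_P\Pi_0\le0$. For the reverse inequality, fix $\mu\in P$. Since $Y_e\ne\emptyset$, we have $H(w^j,\mathbf 1)\le0$ for every rule $e$ and every $j\in J_e$. With (6), this gives $h_e(\mu\circ\mathbf 1)\le0$.

So the uninformative signal has $V_0\ge0$ unless $h_{\rm st}(\mu\circ\mathbf 1)>0$. In that case, Step 2 applies to the signal $(y^0,\mathbf 1-y^0)$.

**Step 4: acceptance.** *If the machine accepts at time $T$, a finite signal guarantees $0$ on $P$.*

Use the plain messages $y^0,\dots,y^T$ and $\bar y\equiv\mathbf 1-\sum_ty^t$, which is strictly positive. Fix $\mu\in P$. By Step 2, we may assume that $h_{\rm st}\le0$ for every message. The three inequalities below are linear in $\mu$, so it suffices to check them on generators.

First, $h_e(\mu\circ\bar y)\le0$ for every rule $e$. Indeed, $y^t_{l^-}\le y^t_0$ for all $t$, so $\bar y_{l^-}\ge\bar y_0$. Since $Y_e\neq\emptyset$, this gives $H(w^j,\bar y)\le0$ for $j\in J_e$. The other generators are covered by (6).

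Second, $h_e(\mu\circ y^t)\le0$ whenever $c^t$ violates the guard of $e$. This follows from (4) and (6).

Third, if $e$ is the rule applied at time $t<T$, then
$$h_e(\mu\circ y(c^t))\le r_e(\mu\circ y(c^{t+1})).$$
For $\mu=\nu^j$ with $j\in J_e$, equality holds by (3). For any other generator, (6) bounds the left side by $-p^2|y(c^t)|$. This is at most $-p|y(c^{t+1})|$, which is at most the right side.

Hence the only messages that can be penalized are the $y^t$ with $t<T$, and if $y^t$ is penalized then $y^{t+1}$ is rewarded. By (5), the penalty costs at most $2^{-t-1}$, while the reward is worth at least $4p\cdot2^{-t-2}/2p=2^{-t-1}$. So $V_0\ge0$.

**Step 5: rejection.** *If the guard of $\mathrm{rej}$ holds at time $T$, no generalized signal guarantees $0$ on $P$.*

Suppose one does. By Step 1, we may take its messages to be plain. We show by induction that, for every $t\le T$, a non-null set of messages satisfies $H(w^t,y)\ge0$.

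At $\nu^\alpha$, every message has $h_{\rm st}>0$, and the only reward form that can be nonnegative is $r_{\rm st}=\kappa H(w^0,y)/p$. To avoid a negative payoff, a non-null set of messages must be rewarded. This proves the case $t=0$.

Assume the claim at $t$, and let $e$ be the rule whose guard holds at $c^t$. Obtain $w'$ from $w^t$ by raising its $0$th coordinate to $p-2^{-t-2}$. A nonzero $y$ with $H(w^t,y)\ge0$ has $y_0>0$, and so it satisfies $H(w',y)>0$.

The guard gives $w'_{l^+}=1\ge w'_0/p$ for $l\in Z_e$, and $w'_{l^-}\ge p\ge w'_0$ for $l\in Y_e$. Hence $w'\ge w'_0\,w^{(e,0)}$, so $w'=\sum_{j\in J_e}\theta_jw^j$ for some $\theta\ge0$. Consider the prior
$$\mu\equiv\frac1{|\theta|}\sum_{j\in J_e}\theta_j\nu^j\in P.$$
At this prior, $h_e$ is a positive multiple of $H(w',y)$, so it is strictly positive on a non-null set of messages. Every reward form other than $r_e$ is strictly negative on every message.

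To avoid a negative payoff, $r_e$ must exist and be nonnegative on a non-null set. Thus $e\ne\mathrm{rej}$. Moreover, $r_e$ is a positive multiple of $H(T_ew',y)=H(w^{t+1},y)$, which proves the claim at $t+1$. At $t=T$, the conclusion $e\neq\mathrm{rej}$ is a contradiction.

**Conclusion.** Apply Proposition 1, with $\alpha(\bar a_r)=\alpha_r$. By Step 3, $\underline\Pi(\alpha)=\gamma/2$ for every input.

If $\phi_x(x)=0$, Step 4 gives a saddle point with a finite signal, and $G(\alpha)=\gamma/2$. If $\phi_x(x)=1$, Step 5 rules out a saddle point even among generalized signals, and Lemma 1 gives $G(\alpha)<\gamma/2$.

An algorithm for either question in the theorem would therefore separate the two sets, contrary to Kleene's result. ∎

### A.5 Proofs of Corollary 2 and Theorem 3

For fixed $m$ and rational $g$, the statement that some signal with $m$ messages guarantees $g$ on $\mathcal P(\alpha)$ is a first-order sentence about the real numbers. It is therefore decidable (Tarski 1951).

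*Proof of Corollary 2.* The uninformative experiment is sequentially reliable at $\alpha$ exactly when there is a saddle point on $\mathcal P(\alpha)$. This gives the first claim. A computable bound on the number of messages would let us decide whether some signal guarantees $\gamma/2$, and so would separate the two sets in Section A.4. ∎

*Proof of Theorem 3.* Let $\tau$ be an optimal generalized signal, normalized as in Section A.1. Draw $\ell^1,\dots,\ell^m$ independently from $\tau/n$. Consider the $[0,1]$-valued functions
$$\ell\mapsto\ell_i\qquad\text{and}\qquad\ell\mapsto\ell_i\,v(\widehat a(\mu\circ\ell)),$$
indexed by states $i$ and priors $\mu$.

On the sample, the receiver's actions are determined by the signs of $L=m\binom{|A|}2$ linear forms in $\mu$. These have at most $(2L+1)^n\le(m|A|^2)^n$ sign patterns. So the functions produce at most $R\equiv n\big((m|A|^2)^n+1\big)$ vectors of sample values, and $2R\le(m|A|^2)^{2n}$.

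Symmetrization and the finite class lemma of Massart (2000) bound the outer expectation of the largest gap between sample mean and true mean by $2\sqrt{2\ln(2R)/m}$. Hence there is a sample on which every such function $f$ satisfies
$$\Big|\frac nm\sum_sf(\ell^s)-\int f\,d\tau\Big|\le\varepsilon\equiv4\sqrt{n^3\ln(m|A|^2)/m}.$$

The vectors $n\ell^s/(m(1+\varepsilon))$ therefore sum to at most $\mathbf 1$. Add the remainder as one more message. Rescaling does not change posteriors, and $v\ge0$, so the resulting signal $\pi$ satisfies
$$V(\pi|\mu)\ge\frac{V(\tau|\mu)-\varepsilon}{1+\varepsilon}\ge V(\tau|\mu)-2\varepsilon\qquad\text{for every }\mu.$$
This is the stated bound. To compute $G(\alpha)$, choose $m$ to make the bound small, and use Tarski's procedure to bisect on the best guarantee with $m+1$ messages. ∎
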